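\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\isd}[1]{\int_{\Sd}#1\,d\sigma}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\nrmR}[2]{\|#1\|_{\mathrm L^{#2}(\R^d)}}
\newcommand{\Q}{\mathcal Q_{p,\theta,\lambda}}
\newcommand{\CG}{\mathcal C_{\mathrm{GNS}}(p)}
\newcommand{\ts}{\theta_\star}

\title{Interpolation inequalities on the sphere and phase transition:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bou Dagher and Dolbeault described the optimal constant in a family of Gagliardo-Nirenberg-Sobolev inequalities on the sphere, including ranges of symmetry and of symmetry breaking and the asymptotic growth. We give a short, self-contained proof of their two main theorems in the whole range of parameters. It rests on one average of a cut-off function over the sphere and on one differentiation of the quotient along the heat flow. It needs no concentration or blow-up analysis and takes no sharp Sobolev inequality as an input.
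\end{abstract}

\noindent\emph{Keywords:} Gagliardo-Nirenberg-Sobolev inequalities; optimal constants; symmetry breaking; localization; heat flow.

\noindent\emph{AMS Subject Classification:} 58J05, 35B06, 26D10.

\section{Introduction}\label{Sec:Intro}

Let $d\sigma$ be the uniform probability measure on the unit sphere $\Sd\subset\R^{d+1}$ and let $\nrm\cdot q$ be the norm of $\mathrm L^q(\Sd,d\sigma)$. Throughout the paper,
\begin{equation}\label{Range}
2<p<2^*:=+\infty\quad\mbox{if}\quad d=1,\,2\,,\qquad 2<p\le2^*:=\frac{2\,d}{d-2}\quad\mbox{if}\quad d\ge3\,.
\end{equation}
The \emph{Gagliardo-Nirenberg-Sobolev inequality} of M.-F.~Bidaut-V\'eron and L.~V\'eron~\cite{BVV} and of W.~Beckner~\cite{Beckner} reads
\begin{equation}\label{GNS}\tag{GNS}
(p-2)\,\nrm{\nabla u}2^2+d\,\nrm u2^2\ge d\,\nrm up^2\quad\forall\,u\in\mathrm H^1(\Sd)\,.
\end{equation}
E.~Bou Dagher and J.~Dolbeault~\cite{BD} studied the family
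\begin{equation}\label{Ineq}
\Big(\nrm{\nabla u}2^2+\frac\lambda{p-2}\,\nrm u2^2\Big)^\theta\,\nrm u2^{2\,(1-\theta)}\ge\Big(\frac{\mu(p,\theta,\lambda)}{p-2}\Big)^\theta\,\nrm up^2\quad\forall\,u\in\mathrm H^1(\Sd)\,,
\end{equation}
which contains~\eqref{GNS} for $\theta=1$ and $\lambda=d$. Here $\mu(p,\theta,\lambda)$ denotes the optimal constant, $\lambda>0$, and
\[
\theta\ge\ts:=d\,\frac{p-2}{2\,p}\in(0,1]\,.
\]
The exponent $\ts$ comes from the \emph{Euclidean inequality}
\begin{equation}\label{Rd}
\nrmR{\nabla f}2^{\ts}\,\nrmR f2^{1-\ts}\ge\CG\,\nrmR fp\quad\forall\,f\in\mathrm H^1(\R^d)\,.
\end{equation}
About the optimal constant $\CG$, we only use the classical fact that it is positive~\cite{Nirenberg}. The \emph{Bakry-Emery exponent} is $2^\#:=(2\,d^2+1)/(d-1)^2$, with $2^\#:=+\infty$ if $d=1$. For $p\le2^\#$, let
\begin{equation}\label{gamma}
\gamma^\#:=\frac{(p-1)\,\big(2\,d^2+1-p\,(d-1)^2\big)}{(d+2)^2}\ge0\quad\mbox{and}\quad\theta^\#:=\frac{p-2}{p-2+\gamma^\#}\,.
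\end{equation}
Our aim is a simple proof of the main result of~\cite{BD}, which is the following.

\begin{theorem}\label{Thm1}
Let $d\ge1$, let $p$ satisfy~\eqref{Range} and let $\theta\ge\ts$.
\begin{enumerate}
\item[\rm(i)] For every $\lambda>0$, Inequality~\eqref{Ineq} holds with $\mu(p,\theta,\lambda)>0$. An optimal function exists if $p<2^*$ and $\theta>\ts$.
\item[\rm(ii)] The function $\lambda\mapsto\mu(p,\theta,\lambda)$ is concave and non-decreasing. It is increasing if $\theta>\ts$.
\item[\rm(iii)] We have $\mu(p,\theta,\lambda)\le\lambda$, with strict inequality if $\lambda>d\,\theta$.
\item[\rm(iv)] If $p\le2^\#$, $\theta\ge\theta^\#$ and $\lambda\le d\,\theta$, then $\mu(p,\theta,\lambda)=\lambda$.
\item[\rm(v)] Let $\alpha:=\ts/\theta$. As $\lambda\to+\infty$, we have $\mu(p,\theta,\lambda)\sim\kappa(p,\theta)\,\lambda^{1-\alpha}$ where, with $0^0=1$,
\[
\kappa(p,\theta):=\frac{(p-2)^\alpha}{\alpha^\alpha\,(1-\alpha)^{1-\alpha}}\,\bigg(\frac{\CG^2}{|\Sd|^{1-2/p}}\bigg)^{1/\theta}.
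\]
\end{enumerate}
\end{theorem}

Constant functions are optimal exactly when $\mu(p,\theta,\lambda)=\lambda$, so that \emph{symmetry breaking} starts at
\[
\lambda_{\mathrm T}(p,\theta):=\inf\big\{\lambda>0\,:\,\mu(p,\theta,\lambda)<\lambda\big\}\le d\,\theta\,.
\]
The second theorem of~\cite{BD} concerns this threshold and costs little extra work.

\begin{theorem}\label{Thm2}
Under the assumptions of Theorem~\ref{Thm1}, $\lambda_{\mathrm T}(p,\theta)>0$. Moreover, there is some $p_*=p_*(d)>2$ such that, for each $p<p_*$, we have $\lambda_{\mathrm T}(p,\theta)<d\,\theta$ as soon as $\theta-\ts\ge0$ is small enough.
\end{theorem}

In~\cite{BD}, each part has its own tools. Positivity is derived from~\eqref{GNS} and, in some low-dimensional cases, from a stereographic projection (see Remark~\ref{Rem:gap} on this step). The asymptotics are obtained as in~\cite{DEL}, by contradiction: a sequence of optimal functions is split into concentrating pieces, and each piece is blown up. Symmetry is deduced from~\eqref{GNS} and from an improved inequality quoted from J.~Dolbeault and M.J.~Esteban~\cite{DE}, whose proof compares the entropy production with the solution of an auxiliary differential equation. Theorem~\ref{Thm2} also involves the sharp Euclidean logarithmic Sobolev inequality and a reparametrization of the branches of solutions.

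The proof given here has two ingredients. The first is an \emph{average of a cut-off function} over all positions of its centre, which carries~\eqref{Rd} to the sphere (Lemma~\ref{Lem:Average}). The resulting estimate holds for every function, so there is no sequence to analyze. It gives positivity, existence and the sharp asymptotic lower bound at once, with no distinction between dimensions and no special treatment of $\theta=\ts$ or $p=2^*$. The second ingredient is that, in the range~(iv), \emph{the quotient which defines $\mu$ is itself non-increasing} when $u^p$ solves the heat equation (Proposition~\ref{Prop:Symmetry}). This removes the auxiliary equation and the comparison between values of $\theta$. Inequality~\eqref{GNS} is never used.

Both ingredients come from earlier work. Averaging a cut-off function is an idea of E.H.~Lieb~\cite{Lieb}, who used translations of $\R^d$. Inequalities with an almost Euclidean constant on compact manifolds go back to T.~Aubin~\cite{Aubin}; see~\cite{Brouttelande,CM} for the Gagliardo-Nirenberg case. The closest statement to Lemma~\ref{Lem:Average} is Proposition~2.3 of M.~Mukherjee and U.~Sarkar~\cite{MS}, for $d\ge2$ and $p<2^*$, where Minkowski's and H\"older's inequalities are combined in the same way over a finite atlas. Lemma~\ref{Lem:BE} is the \emph{carr\'e du champ} estimate of D.~Bakry and M.~Emery~\cite{BE}, with the remainder term exploited in~\cite{AD,DEKL,DE}. The monotonicity of the quotient is an explicit instance of the integrating factors used in~\cite{Demange,DEKL,DE}. The elementary arguments for concavity, existence and symmetry breaking, as well as the Gaussian test function, are those of~\cite{BD,DEL}. Our contribution is to reduce both theorems to these two estimates and to prove the estimates in a few lines, for all $d\ge1$ simultaneously.

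Section~\ref{Sec:Prelim} contains the two estimates and their consequences for a fixed $\lambda$. Section~\ref{Sec:Asymptotics} deals with the limit $\lambda\to+\infty$ and completes the proofs.

\section{Preliminary results}\label{Sec:Prelim}

From now on, $p$ satisfies~\eqref{Range}, $\theta\ge\ts$ and $\alpha=\ts/\theta\in(0,1]$. For $u\in\mathrm H^1(\Sd)\setminus\{0\}$, let
\begin{equation}\label{Q}
\nu[u]:=\frac{\nrm{\nabla u}2^2}{\nrm u2^2}\,,\qquad X[u]:=\frac{\nrm up^2}{\nrm u2^2}\,,\qquad\Q[u]:=\frac{(p-2)\,\nu[u]+\lambda}{X[u]^{1/\theta}}\,,
\end{equation}
so that $\mu(p,\theta,\lambda)=\inf\Q$.

\subsection{Some standard facts}\label{Sec:Facts}

Apart from~\eqref{Rd}, we rely on the following textbook facts; see for instance~\cite{AubinBook,BGL}.
\begin{itemize}
\item The embedding $\mathrm H^1(\Sd)\hookrightarrow\mathrm L^q(\Sd)$ is compact if $1\le q<2^*$.
\item The least positive eigenvalue of $-\Delta$ is $d$, with the coordinate functions as eigenfunctions. Hence $\nrm{\nabla u}2^2\ge d\,\nrm u2^2$ if $u$ has zero average, and $\nrm{\Delta u}2^2\ge d\,\nrm{\nabla u}2^2$ for any smooth $u$.
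\item Bochner's formula: $\isd{|\nabla^2u|^2}=\nrm{\Delta u}2^2-(d-1)\,\nrm{\nabla u}2^2$ for any smooth $u$.
\item The heat equation with a smooth positive initial datum has a smooth positive solution on $[0,+\infty)\times\Sd$. Its average is conserved and it converges uniformly to this average.
\end{itemize}

\subsection{Projection, averaging and an interpolation inequality}

Write the points of $\Sd$ as $\omega=(x,z)\in\R^d\times\R$ and fix $h\in(0,1)$. To a function $u\in\mathrm H^1(\Sd)$ supported in the cap $\{z\ge h\}$, we associate $f(x):=u\big(x,\sqrt{1-|x|^2}\,\big)$, extended by $0$ to $\R^d$. In these coordinates, $|\Sd|\,d\sigma=dx/z$, and $|\nabla u|^2=|\nabla f|^2-(x\cdot\nabla f)^2$ lies between $z^2\,|\nabla f|^2$ and $|\nabla f|^2$. If $u\neq0$, it follows that, for $q=2$ and $q=p$,
\begin{equation}\label{Chart}
1\le\frac{|\Sd|\,\nrm uq^q}{\nrmR fq^q}\le\frac1h\quad\mbox{and}\quad h\le\frac{|\Sd|\,\nrm{\nabla u}2^2}{\nrmR{\nabla f}2^2}\le\frac1h\,.
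\end{equation}
Since $2/p+\ts\le2$, Inequality~\eqref{Rd} applied to $f$ gives
\begin{equation}\label{Cap}
\nrm up^2\le\frac{\mathsf K}{h^2}\,\nrm{\nabla u}2^{2\,\ts}\,\nrm u2^{2\,(1-\ts)}\quad\mbox{with}\quad\mathsf K:=\frac{|\Sd|^{1-2/p}}{\CG^2}\,.
\end{equation}
By rotation, \eqref{Cap} holds whenever $u$ is supported in a cap $\{\omega\,:\,\omega\cdot y\ge h\}$ with $y\in\Sd$. An average over~$y$ removes the condition on the support.

\begin{lemma}\label{Lem:Average}
For every $h\in(0,1)$, there is a constant $B_h>0$ such that
\begin{equation}\label{Key}
X[u]\le\frac{\mathsf K}{h^2}\,\big(\nu[u]+B_h\big)^{\ts}\quad\forall\,u\in\mathrm H^1(\Sd)\setminus\{0\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,h]$ and $\chi(1)\neq0$, and let $\chi_y(\omega):=\chi(\omega\cdot y)$. By rotation invariance, the integrals
\[
\int_{\Sd}\chi_y(\omega)^2\,d\sigma(y)\quad\mbox{and}\quad B_h:=\int_{\Sd}|\nabla\chi_y(\omega)|^2\,d\sigma(y)
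\]
do not depend on $\omega$. Both are positive, and we normalize $\chi$ so that the first one is $1$. Its gradient in $\omega$ vanishes, so the cross term $u\,\nabla u\cdot\nabla(\chi_y^2)$ of $|\nabla(\chi_y\,u)|^2$ has zero average in $y$. Therefore
\[
\int_{\Sd}(\chi_y\,u)^2\,d\sigma(y)=u^2\quad\mbox{and}\quad\int_{\Sd}|\nabla(\chi_y\,u)|^2\,d\sigma(y)=|\nabla u|^2+B_h\,u^2\,.
\]
We apply in turn Minkowski's inequality in $\mathrm L^{p/2}(\Sd)$, Inequality~\eqref{Cap}, and H\"older's inequality in $y$:
\begin{align*}
\nrm up^2=\nrm{u^2}{p/2}\le\int_{\Sd}\nrm{\chi_y\,u}p^2\,d\sigma(y)&\le\frac{\mathsf K}{h^2}\int_{\Sd}\nrm{\nabla(\chi_y\,u)}2^{2\,\ts}\,\nrm{\chi_y\,u}2^{2\,(1-\ts)}\,d\sigma(y)\\
&\le\frac{\mathsf K}{h^2}\,\Big(\nrm{\nabla u}2^2+B_h\,\nrm u2^2\Big)^{\ts}\,\nrm u2^{2\,(1-\ts)}\,.\qedhere
\end{align*}
\end{proof}

In terms of the quotient, \eqref{Key} means that
\begin{equation}\label{KeyQ}
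\Q[u]\ge\Big(\frac{h^2}{\mathsf K}\Big)^{1/\theta}\,\frac{(p-2)\,\nu[u]+\lambda}{\big(\nu[u]+B_h\big)^\alpha}\,.
\end{equation}

\subsection{Positivity and optimal functions}

\begin{lemma}\label{Lem:Existence}
For every $\lambda>0$, we have $\mu(p,\theta,\lambda)>0$. The infimum of $\Q$ is attained if $p<2^*$ and $\theta>\ts$.
\end{lemma}

\begin{proof}
Fix $h=1/2$. Since $(p-2)\,\nu+\lambda\ge\min\{p-2,\lambda/B_h\}\,(\nu+B_h)$ for $\nu\ge0$, we read from~\eqref{KeyQ} that
\[
\Q[u]\ge c\,\big(\nu[u]+B_h\big)^{1-\alpha}\ge c\,B_h^{1-\alpha}
\]
for some $c>0$ independent of $u$. If $\alpha<1$, this also shows that a minimizing sequence with $\nrm{u_n}2=1$ is bounded in $\mathrm H^1(\Sd)$. If moreover $p<2^*$, a subsequence converges weakly in $\mathrm H^1$ and strongly in $\mathrm L^2$ and~$\mathrm L^p$. Its limit is non-zero and, by lower semicontinuity, it is a minimizer.
\end{proof}

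\subsection{Symmetry breaking}

\begin{lemma}\label{Lem:Breaking}
We have $\mu(p,\theta,\lambda)\le\lambda$, with strict inequality if $\lambda>d\,\theta$.
\end{lemma}

\begin{proof}
First, $\Q[1]=\lambda$. Next, let $u=1+\varepsilon\,\varphi$ with $-\Delta\varphi=d\,\varphi$ and $\nrm\varphi2=1$. As $\varepsilon\to0$, we have $\nu[u]=d\,\varepsilon^2+o(\varepsilon^2)$ and $X[u]=1+(p-2)\,\varepsilon^2+o(\varepsilon^2)$, so that
\[
\Q[u]=\lambda+(p-2)\,\Big(d-\frac\lambda\theta\Big)\,\varepsilon^2+o(\varepsilon^2)\,.\qedhere
\]
\end{proof}

\subsection{Symmetry results}

\begin{lemma}\label{Lem:BE}
If $p\le2^\#$, every smooth positive function $u$ on $\Sd$ satisfies
\[
\isd{\Delta u\,\Big(\Delta u+(p-1)\,\frac{|\nabla u|^2}u\Big)}\ge\big(d+\gamma^\#\,\nu[u]\big)\,\nrm{\nabla u}2^2\,.
\]
\end{lemma}

\begin{proof}
Let $w:=|\nabla u|^2/u$ and let $E:=\nabla^2u-\frac1d\,(\Delta u)\,g$ be the trace-free Hessian, where $g$ is the metric. Define two numbers $a$, $b\ge0$ by
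\[
a^2:=\nrm{\Delta u}2^2-d\,\nrm{\nabla u}2^2\quad\mbox{and}\quad b:=\nrm w2\,.
\]
Bochner's formula amounts to $\isd{|E|^2}=\frac{d-1}d\,a^2$. Since $E$ is trace-free, any tangent vector $\xi$ satisfies
\[
E(\xi,\xi)=\big\langle E,\,\xi\otimes\xi-\tfrac1d\,|\xi|^2\,g\big\rangle\le\sqrt{\tfrac{d-1}d}\,|E|\,|\xi|^2\,.
\]
The Cauchy-Schwarz inequality then gives $\isd{u^{-1}\,E(\nabla u,\nabla u)}\le\frac{d-1}d\,a\,b$. By integrating
\[
\operatorname{div}(w\,\nabla u)=\tfrac{d+2}d\,w\,\Delta u+2\,u^{-1}\,E(\nabla u,\nabla u)-w^2\,,
\]
we find that $\isd{w\,\Delta u}\ge\frac d{d+2}\,b^2-2\,\frac{d-1}{d+2}\,a\,b$. Let $k:=(p-1)\,\frac{d-1}{d+2}$. Then $\gamma^\#=(p-1)\,\frac d{d+2}-k^2$ by~\eqref{gamma}, and so
\[
a^2+(p-1)\isd{w\,\Delta u}\ge(a-k\,b)^2+\gamma^\#\,b^2\ge\gamma^\#\,b^2\,.
\]
Finally, $\nrm{\nabla u}2^2=\isd{u\,w}\le b\,\nrm u2$, that is, $b^2\ge\nu[u]\,\nrm{\nabla u}2^2$. As $\gamma^\#\ge0$, the result follows.
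\end{proof}

\begin{proposition}\label{Prop:Symmetry}
If $p\le2^\#$, $\theta\ge\theta^\#$ and $0<\lambda\le d\,\theta$, then $\mu(p,\theta,\lambda)=\lambda$.
\end{proposition}

\begin{proof}
Let $u_0$ be smooth and positive, with $\nrm{u_0}p=1$. Let $u^p$ solve the heat equation with initial datum $u_0^p$, so that
\[
\partial_tu=\Delta u+(p-1)\,\frac{|\nabla u|^2}u\quad\mbox{and}\quad\nrm{u(t)}p=1\,.
\]
Set $\mathsf n:=\nrm u2^2$ and $\mathsf i:=\nrm{\nabla u}2^2$. Integration by parts and Lemma~\ref{Lem:BE} give
\[
\mathsf n'=2\,(p-2)\,\mathsf i\quad\mbox{and}\quad\mathsf i'=-\,2\isd{\Delta u\;\partial_tu}\le-\,2\,\Big(d+\gamma^\#\,\frac{\mathsf i}{\mathsf n}\Big)\,\mathsf i\,.
\]
Since $\Q[u]=(p-2)\,\mathsf i\,\mathsf n^{1/\theta-1}+\lambda\,\mathsf n^{1/\theta}$ and $\gamma^\#=(p-2)\,(1/\theta^\#-1)$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\,\Q[u]\le-\,2\,(p-2)\,\mathsf i\,\mathsf n^{1/\theta-1}\left[\Big(d-\frac\lambda\theta\Big)+(p-2)\,\Big(\frac1{\theta^\#}-\frac1\theta\Big)\,\frac{\mathsf i}{\mathsf n}\right]\le0\,.
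\]
Hence $\Q[u_0]\ge\Q[u(t)]\ge\lambda\,\mathsf n(t)^{1/\theta}$. As $t\to+\infty$, $u(t)\to1$ uniformly, so $\Q[u_0]\ge\lambda$.

By homogeneity, the normalization is irrelevant. If $u\neq0$ is any smooth function, we apply the inequality to $u_\varepsilon=\sqrt{u^2+\varepsilon}$, use $|\nabla u_\varepsilon|\le|\nabla u|$ and let $\varepsilon\to0_+$. By density, $\Q\ge\lambda$ on $\mathrm H^1(\Sd)\setminus\{0\}$, and constants give equality.
\end{proof}

The next lemma is needed only for Theorem~\ref{Thm2}. Its proof is the classical way of making a Sobolev inequality tight, as in~\cite[Section~6.2]{BGL}.

\begin{lemma}\label{Lem:Small}
There is some $\lambda_0=\lambda_0(d,p,\theta)>0$ such that $\mu(p,\theta,\lambda)=\lambda$ if $0<\lambda\le\lambda_0$.
\end{lemma}

\begin{proof}
We write $C$ for various constants which depend only on $d$, $p$ and $\theta$. By~\eqref{Q}, it is enough to prove that
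\begin{equation}\label{Tight}
X[u]^{1/\theta}\le1+C\,\nu[u]
\end{equation}
and to take $\lambda_0=(p-2)/C$. If $\nu[u]\ge1$, this follows from~\eqref{Key}, because $\alpha\le1$.

Assume that $\nu[u]<1$ and $\nrm u2=1$, and write $u=\bar u+v$ with $\bar u=\isd u$. The Poincar\'e inequality gives $\nrm v2^2\le\nrm{\nabla v}2^2=\nu[u]<1$. Thus $0<\bar u^2\le1$, and~\eqref{Key} applied to $v$ yields $\nrm vp^2\le C\,\nu[u]$. The function $F(t):=\isd{|\bar u+t\,v|^p}$ is positive and of class $C^2$, with $F'(0)=0$. Using $2/p<1$ and then H\"older's inequality, we get
\[
\big(F^{2/p}\big)''\le\tfrac2p\,F^{2/p-1}\,F''=2\,(p-1)\,F^{2/p-1}\isd{|\bar u+t\,v|^{p-2}\,v^2}\le2\,(p-1)\,\nrm vp^2\,.
\]
Hence $X[u]=F(1)^{2/p}\le\bar u^2+(p-1)\,\nrm vp^2\le1+C\,\nu[u]$. Since $\nu[u]<1$, this implies~\eqref{Tight}.
\end{proof}

\subsection{First consequences for the main results}

\begin{proof}[Proof of Theorem~\ref{Thm1}, first part]
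Statements~(i), (iii) and~(iv) are Lemma~\ref{Lem:Existence}, Lemma~\ref{Lem:Breaking} and Proposition~\ref{Prop:Symmetry}. As an infimum of increasing affine functions of $\lambda$, the constant $\mu(p,\theta,\lambda)$ is concave and non-decreasing in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}, first part]
By Lemma~\ref{Lem:Small}, $\lambda_{\mathrm T}(p,\theta)\ge\lambda_0>0$.
\end{proof}

\section{Asymptotics and further estimates}\label{Sec:Asymptotics}

\subsection{The optimal constant as \texorpdfstring{$\lambda\to+\infty$}{lambda tends to infinity}}

The constant of Theorem~\ref{Thm1} can be written as
\begin{equation}\label{kappa}
\kappa(p,\theta)=\mathsf m\,\mathsf K^{-1/\theta}\quad\mbox{where}\quad\mathsf m:=\inf_{s>0}\frac{(p-2)\,s+1}{s^\alpha}=\frac{(p-2)^\alpha}{\alpha^\alpha\,(1-\alpha)^{1-\alpha}}\,.
\end{equation}

\begin{proposition}\label{Prop:Asymptotics}
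We have $\lim_{\lambda\to+\infty}\lambda^{\alpha-1}\,\mu(p,\theta,\lambda)=\kappa(p,\theta)$.
\end{proposition}

\begin{proof}
\emph{Lower bound.} Let $h\in(0,1)$ and assume that $L:=\lambda-(p-2)\,B_h$ is positive. With $s=(\nu[u]+B_h)/L$, the last fraction in~\eqref{KeyQ} is $L^{1-\alpha}\,\big((p-2)\,s+1\big)/s^\alpha$. Hence
\begin{equation}\label{Lower}
\mu(p,\theta,\lambda)\ge h^{2/\theta}\,\kappa(p,\theta)\,\big(\lambda-(p-2)\,B_h\big)^{1-\alpha}\,.
\end{equation}
We divide by $\lambda^{1-\alpha}$, let $\lambda\to+\infty$, and then let $h\to1$.

\emph{Upper bound.} Take $f\in C_c^\infty(\R^d)$ with $\nrmR f2=1$ and let $s:=\nrmR{\nabla f}2^2$. For $\lambda$ large, define $u_\lambda(x,z):=f(\sqrt\lambda\,x)$ if $z>0$ and $u_\lambda:=0$ otherwise. The support of $u_\lambda$ shrinks to the pole, so~\eqref{Chart} applies with $h\to1$ and gives
\[
\nu[u_\lambda]\sim s\,\lambda\quad\mbox{and}\quad X[u_\lambda]\sim|\Sd|^{1-2/p}\,\nrmR fp^2\,\lambda^{\ts}\,.
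\]
Therefore
\[
\limsup_{\lambda\to+\infty}\lambda^{\alpha-1}\,\mu(p,\theta,\lambda)\le\frac{(p-2)\,s+1}{s^\alpha}\,\Bigg(\frac{\nrmR{\nabla f}2^{2\,\ts}}{|\Sd|^{1-2/p}\,\nrmR fp^2}\Bigg)^{1/\theta}.
\]
Under the dilations $f\mapsto\tau^{d/2}f(\tau\,\cdot)$, the second factor is invariant while $s$ takes all positive values, so the first factor can be replaced by $\mathsf m$. By density of $C_c^\infty(\R^d)$ in $\mathrm H^1(\R^d)$, the infimum of the second factor over $f$ is $\mathsf K^{-1/\theta}$. We conclude by~\eqref{kappa}.
\end{proof}

\begin{remark}\label{Rem:gap}
Estimates~\eqref{KeyQ} and~\eqref{Lower} replace the bound
\[
\mu(p,\theta,\lambda)\ge\min\Big\{\lambda,\,\kappa(p,\theta)\,\big(\lambda-\tfrac14\,d\,(d-2)\big)^{1-\alpha}\Big\}
\]
which is stated in~\cite[Section~2.2]{BD} and used there when $d\le2$. That bound does not hold in general. Take $d=1$ and $\theta=\ts$. From $\|f\|_{\mathrm L^\infty(\R)}^2\le\|f\|_{\mathrm L^2(\R)}\,\|f'\|_{\mathrm L^2(\R)}$ we get $\CG\ge1$, so that $\kappa(p,\ts)\ge(p-2)/(4\,\pi^2)>\ts$ if $p>2\,\pi^2$. For $\ts<\lambda<\kappa(p,\ts)$, the bound would then contradict Lemma~\ref{Lem:Breaking}. The present proof shows that the two theorems are unaffected.
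\end{remark}

\subsection{Comparison with the Euclidean constant}

\begin{lemma}\label{Lem:Gauss}
There is some $p_*=p_*(d)>2$ such that $\kappa(p,\ts)<d\,\ts$ if $p<p_*$.
\end{lemma}

\begin{proof}
The Gaussian $f(x)=e^{-\pi\,|x|^2/2}$ satisfies $\nrmR f2=1$, $\nrmR{\nabla f}2^2=\pi\,d/2$ and $\nrmR fp^p=(2/p)^{d/2}$. Testing~\eqref{Rd} with $f$, we find
\[
\frac{\kappa(p,\ts)}{d\,\ts}=\frac{2\,p}{d^2}\,\frac{\CG^{2/\ts}}{|\Sd|^{2/d}}\le\frac{2\,\pi}{d\,|\Sd|^{2/d}}\,\Big(\frac p2\Big)^{\frac p{p-2}}\,.
\]
As $p\to2_+$, the right-hand side tends to $2\,\pi\,e/\big(d\,|\Sd|^{2/d}\big)$, and it remains to see that this number is less than $1$. The inequality $t\le e^{t-1}$ with $t=r/\sqrt d$ gives $r^d\,e^{-r^2/2}\le(d/e)^{d/2}\,e^{-(r-\sqrt d)^2/2}$ for $r\ge0$. Using polar coordinates in $\R^{d+1}$, we obtain
\[
(2\,\pi)^{\frac{d+1}2}=|\Sd|\int_0^{+\infty}r^d\,e^{-r^2/2}\,dr<|\Sd|\,\Big(\frac de\Big)^{d/2}\sqrt{2\,\pi}\,,
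\]
that is, $2\,\pi\,e<d\,|\Sd|^{2/d}$.
\end{proof}

\subsection{End of the proof of the main results}

\begin{proof}[Proof of Theorem~\ref{Thm1}, second part]
Statement~(v) is Proposition~\ref{Prop:Asymptotics}. Only the strict monotonicity in~(ii) is left. A concave non-decreasing function which takes the same value at $\lambda_1<\lambda_2$ is constant on $[\lambda_1,+\infty)$. If $\theta>\ts$, this is excluded, since $\mu(p,\theta,\lambda)\to+\infty$ by~(v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}, second part]
Let $p<p_*$. By Lemma~\ref{Lem:Gauss}, we can fix $\lambda$ with $\kappa(p,\ts)<\lambda<d\,\ts$. The function $\mu(p,\ts,\cdot)$ is non-decreasing with limit $\kappa(p,\ts)$, so $\mu(p,\ts,\lambda)<\lambda$. Choose $u$ with $\mathcal Q_{p,\ts,\lambda}[u]<\lambda$. For this fixed $u$, the map $\theta\mapsto\Q[u]$ is continuous, so $\Q[u]<\lambda$ if $\theta-\ts\ge0$ is small enough. For such $\theta$, we have $\lambda_{\mathrm T}(p,\theta)\le\lambda<d\,\ts\le d\,\theta$.
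\end{proof}

\end{document}
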